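\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem*{Thm2}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Coro}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\mfS}{\mathfrak S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\IET}{\operatorname{IET}}
\newcommand{\Rec}{\operatorname{Rec}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\tG}{\tilde\Gamma}
\newcommand{\setm}{\smallsetminus}
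\newcommand{\interfo}[2]{\mathopen{[}#1,#2\mathclose{[}}

\begin{document}

\title{Commutators in groups of interval exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a dense subgroup of $\RR/\ZZ$ and let $\IET(\Gamma)$ be the group of interval exchanges with discontinuities in $\Gamma$. Lacourte constructed a signature on $\IET(\Gamma)$ which vanishes exactly on the products of commutators. We prove that an element of signature zero is a single commutator. More precisely, the derived subgroup is the square of one of its conjugacy classes. In particular, an interval exchange is a commutator if and only if its SAF-invariant vanishes. Guelman and Liousse had left open whether the number of commutators needed is bounded.

The same description of the derived subgroup holds for interval exchanges with flips, for rectangle exchanges, and for every minimal almost finite topological full group. We also prove that every interval exchange with flips, and every interval exchange with vanishing SAF-invariant, is a product of three involutions, and that two do not suffice.
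\end{abstract}

\maketitle

\section{Introduction}

For a group $G$ we write $D(G)$ for the derived subgroup, $[a,b]=aba^{-1}b^{-1}$ for a commutator and $c^G$ for the conjugacy class of $c$. The identity counts as an involution.

An interval exchange is a permutation of $\interfo01$ which is a translation on each piece of a finite partition into left-closed, right-open intervals. These maps form the group $\IET$. Allowing isometries in place of translations, and identifying maps which differ at finitely many points, gives the group $\IET^{\bowtie}$ of interval exchanges with flips. Throughout, $\Gamma$ is a dense subgroup of $\RR/\ZZ$ and $\tG\subset\RR$ is its preimage. The subgroups $\IET(\Gamma)$ and $\IET^{\bowtie}(\Gamma)$ are obtained by requiring the endpoints of the pieces to lie in $\tG$.

\medskip

By work of Arnoux, Fathi and Sah, $D(\IET)$ is the kernel of the SAF-homomorphism $\varphi\colon\IET\to\bigwedge^2_\QQ\RR$ (see \cite{Vor}). Arnoux also proved that $\IET^{\bowtie}$ is simple (see \cite{GL}). For general $\Gamma$, the restriction $\varphi_\Gamma$ of $\varphi$ to $\IET(\Gamma)$ misses some $2$-torsion, and Lacourte found the right invariant. Suppose that $f\in\IET(\Gamma)$ translates consecutive intervals $I_1,\dots,I_n$ of lengths $\alpha_1,\dots,\alpha_n\in\tG$. Its \emph{signature} $\eps_\Gamma(f)$ is the class of
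\[
\sum_{i<j,\ f(I_i)>f(I_j)}\alpha_i\otimes\alpha_j
\]
in the skew-symmetric square $(\tG\otimes_\ZZ\tG)/\langle a\otimes b+b\otimes a\rangle$.

\begin{Thm2}[Lacourte \cite{Lac}]
The signature is a homomorphism from $\IET(\Gamma)$ onto the skew-symmetric square of $\tG$, and $\Ker(\eps_\Gamma)=D(\IET(\Gamma))$.
\end{Thm2}

The same paper computes the abelianization of $\IET^{\bowtie}(\Gamma)$ and shows that both derived subgroups are simple. Cornulier and Lacourte \cite{CL} then treated rectangle exchanges, and higher homology was studied by Tanner \cite{Tan} and by Kupers, Lemann, Malkiewich, Miller and Sroka \cite{KLMMS}.

These results decide whether an element is a product of commutators, but they give no uniform bound on the number of factors. Guelman and Liousse \cite{GL} proved that six commutators suffice in $\IET^{\bowtie}$. For $D(\IET)$ they left open whether there is any bound, and showed that five suffice if there is one. They also raised the question for $D(\IET^{\bowtie}(\Gamma))$ with $\Gamma$ finitely generated. Our main theorem gives the optimal answer for every $\Gamma$.

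\begin{Thm}\label{main}
Let $G$ be $\IET(\Gamma)$ or $\IET^{\bowtie}(\Gamma)$. Let $\ell>200$ be an odd integer and let $a\in\tG$ satisfy $\frac1{\ell+1}\le a<\frac1\ell$. Let $c$ be the rotation $x\mapsto x+a \pmod{\ell a}$ of $\interfo0{\ell a}$, extended by the identity. Then $C=c^G$ is a conjugacy class of the group $D(G)$, we have $C=C^{-1}$, and
\[
D(G)=C\cdot C .
\]
Consequently every element of $D(G)$ is the commutator of two elements of $D(G)$. In particular, an element $f$ of $\IET(\Gamma)$ is a commutator if and only if $\eps_\Gamma(f)=0$.
\end{Thm}

Only the last sentence relies on Lacourte's theorem. For $\Gamma=\RR/\ZZ$ we obtain that an interval exchange is a commutator exactly when its SAF-invariant vanishes, and that every element of $\IET^{\bowtie}$ is a commutator. In the language of finite simple groups, the groups $D(G)$ satisfy the conclusions of Ore's conjecture (see \cite{LOST}) and of Thompson's conjecture. We have not tried to optimize the number $200$.

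The proof uses only that $G$ is a topological full group which acts minimally and is almost finite. This last notion is due to Matui \cite{Mat} and is recalled in Section \ref{prelim}.

\begin{Thm}\label{general}
Let $G$ be an almost finite topological full group acting minimally on an infinite Stone space. Then:
\begin{enumerate}
\item $D(G)=C\cdot C$ for some conjugacy class $C=C^{-1}$ of $D(G)$;
\item every element of $D(G)$ is the commutator of two elements of $D(G)$;
\item if $w_1,w_2$ are nontrivial elements of a free group, then every element of $D(G)$ is the product of a value of $w_1$ on $D(G)$ and a value of $w_2$ on $D(G)$.
\end{enumerate}
\end{Thm}

This applies to the full groups of free minimal $\ZZ^d$-actions on the Cantor set, by \cite[Lemma 6.3]{Mat}. We show in Section \ref{AF} that it also applies to interval and rectangle exchanges, with or without flips. Item (3) is the analogue of the theorem of Larsen, Shalev and Tiep \cite{LST} on large finite simple groups.

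Lacourte also proved that $\Ker(\varphi_\Gamma)$ is generated by the maps which swap two intervals, and that $\IET^{\bowtie}(\Gamma)$ is generated by the maps which reflect one interval \cite{Lac}. Guelman and Liousse bounded the number of involutions needed in $\IET^{\bowtie}$ by twelve \cite{GL}, and gave products of involutions in $\IET$ which need at least three \cite{GLrev}. We find the exact value. It is the same as in Ryzhikov's theorem on measure-preserving transformations \cite{Ryz}.

\begin{Thm}\label{invol}
Let $G$ be $\Ker(\varphi_\Gamma)$ or $\IET^{\bowtie}(\Gamma)$. Every element of $G$ is a product of three involutions of $G$. Two involutions suffice for all elements if and only if $\Gamma$ is a torsion group.
\end{Thm}

Theorem \ref{general} is proved in Section \ref{derived}. We write $f\in D(G)$ as $pu$, where $p$ is an even permutation of finitely many pieces and $u$ is a product of two commutators of very small support. Shrinking the support by periodic maps is the strategy of \cite{GL}, and the reduction to two commutators is the displacement argument of \cite{DV,BIP}. The main step is to absorb $u$ at no cost. We factor $p=st$, prescribing the route of $t$ through a few pieces moved by $p$, and we insert the letters of $u$ along this route. They cancel in pairs along the orbits of $f$, but they spell $u^{-1}$ along the orbits of $t$. This was suggested by Culler's use of covers of the punctured torus to shorten products of commutators \cite{Cul}. The combinatorial lemmas are in Section \ref{finite}, and Section \ref{sinv} proves Theorem \ref{invol}.

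\section{Preliminaries}\label{prelim}

Let $X$ be an infinite Stone space, that is, a compact Hausdorff totally disconnected space. We do not assume it metrizable. Let $G\le\Homeo(X)$ be a \emph{topological full group}: a homeomorphism lies in $G$ as soon as it agrees with an element of $G$ on each piece of a finite clopen partition. For a clopen set $U$, let $G_U$ be the subgroup of elements which are the identity outside $U$.

\subsection{Castles}

\begin{Def}
A \emph{tower} is a nonempty finite set $T$ of disjoint nonempty clopen sets, called \emph{levels}, together with \emph{transfer maps} $\theta_{V',V}\colon V\to V'$ for $V,V'\in T$. These are homeomorphisms, they are restrictions of elements of $G$, and they satisfy $\theta_{V'',V'}\theta_{V',V}=\theta_{V'',V}$. The \emph{height} of $T$ is $|T|$. A \emph{castle} is a finite family of towers whose levels partition $X$.
\end{Def}

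Permuting the levels of each tower by transfer maps gives a finite subgroup $K=\prod_T\mfS(T)$ of $G$, the \emph{group of the castle}. We view its elements both as homeomorphisms and as permutations of the levels. Thus $D(K)$ consists of the elements which are even on every tower. If $A$ is a union of levels, let $|A|_T$ be the number of levels of $T$ in $A$. We call $A$ \emph{$\eta$-thin} if $|A|_T\le\eta|T|$ for every tower $T$.

To \emph{refine} a castle is to cut one level of each tower into clopen pieces and to carry this partition to the other levels by the transfer maps. A tower then splits into towers of the same height, and the group can only grow. Any finitely many clopen sets become unions of levels after a refinement.

\begin{Def}
An element $g\in G$ \emph{follows} a castle on a level $V$ if $g|_V$ is a transfer map. Let $S\subset G$ be finite and $\eta>0$. A castle is an \emph{$(S,\eta)$-castle} if every $g\in S$ follows it outside an $\eta$-thin union of levels. The group $G$ is \emph{almost finite} if $(S,\eta)$-castles exist for all $S$ and $\eta$.
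\end{Def}

A refinement of an $(S,\eta)$-castle is an $(S,\eta)$-castle. We say that a property holds for \emph{all good enough castles} if, for some $S$ and $\eta$, it holds for all $(S,\eta)$-castles. Finitely many such properties can be required at once. Since a partial permutation of a finite set extends to a permutation, each $g\in S$ factors in an $(S,\eta)$-castle as
\begin{equation}\label{ku}
g=ku,\qquad k\in K,\quad u\in G_A,\quad A\text{ an $\eta$-thin union of levels}.
\end{equation}

\begin{Rem}
The full group of an effective ample groupoid which is almost finite in the sense of \cite[Definition 6.2]{Mat} is almost finite in the above sense. Indeed, an elementary subgroupoid $\mathcal K$ gives a castle. Let $B$ be the union of the bisections of $S$. After refining, the levels of the tower of $x$ on which a given $g\in S$ does not follow the castle give distinct elements of $B\mathcal Kx\setm\mathcal Kx$.
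\end{Rem}

\subsection{Good castles}

In this subsection $G$ is almost finite and acts minimally. The three lemmas are of a standard kind, and we prove them for completeness.

\begin{Lem}\label{thick}
Let $U$ be a nonempty clopen set. There is $\delta>0$ such that, in all good enough castles in which $U$ is a union of levels, every tower satisfies $|U|_T\ge\delta|T|$. Moreover, given $n$, all good enough castles have all their heights at least $n$.
\end{Lem}

\begin{proof}
By minimality and compactness, $X=\bigcup_{g\in S}g^{-1}U$ for a finite set $S\subset G$. Put $\delta=1/(2|S|)$ and consider an $(S,\delta)$-castle. On at least half of the levels $V$ of a tower $T$, all elements of $S$ follow the castle. For each such $V$, some $gV$ with $g\in S$ is a level of $T$ which meets $U$, and hence lies in $U$. A given level arises in this way at most $|S|$ times, so $|U|_T\ge\delta|T|$. For the last assertion, apply this to $n$ disjoint nonempty clopen sets, and recall that refining does not change heights.
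\end{proof}

\begin{Lem}\label{frag}
For every nonempty clopen set $U$ we have $G=D(G)G_U$.
\end{Lem}

\begin{proof}
Let $g\in G$. By Lemma \ref{thick}, we can write $g=ku$ as in \eqref{ku} with $|U|_T\ge\max(2,|A|_T)$ for every $T$. Then $u$ is conjugate under $K$ to an element of $G_U$. So is every transposition of two levels of a tower, and $k$ is a product of such transpositions.
\end{proof}

\begin{Lem}\label{nest}
Let $\cC_0$ be a castle with group $K_0$. For all $S$ and $\eta$, there is an $(S,\eta)$-castle whose group contains $K_0$.
\end{Lem}

\begin{proof}
Put $m=|K_0|$, and let $Y$ consist of one level from each tower of $\cC_0$. Take an $(S\cup K_0,\eta')$-castle $\cC$ in which the levels of $\cC_0$ are unions of levels. For a tower $T$ of $\cC$, put
\[
T'=\{kV: V\in T,\ V\subset Y,\ k\in K_0\},
\]
with transfer maps $k'\theta_{V',V}k^{-1}$. These are well defined, since $kV$ determines $k|_V$. The nonempty sets $T'$ form a castle $\cC'$ whose group contains $K_0$.

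Let $T^\circ$ be the set of levels of $T$ on which all elements of $K_0$ follow $\cC$. It is invariant under $K_0$, and $|T\setm T^\circ|\le m\eta'|T|$. Hence $T^\circ\subset T'$, and the two castles have the same transfer maps between levels of $T^\circ$. A level of $T'\setm T^\circ$ has the form $kV$ with $V\in T\setm T^\circ$, so there are at most $m^2\eta'|T|$ of them. An element $g\in S$ follows $\cC'$ on $V\in T^\circ$ as soon as it follows $\cC$ on $V$ and $gV\in T^\circ$. Thus it follows $\cC'$ on all but at most $(m^2+m+1)\eta'|T|$ levels of $T'$. As $|T'|\ge(1-m\eta')|T|$, it suffices to take $\eta'$ small.
\end{proof}

\subsection{Chains}

For $g\in G$, a \emph{$g$-chain} is a sequence $B_1,\dots,B_m$ of disjoint clopen sets with $gB_j=B_{j+1}$ for $j<m$. Given such a chain and $x_1,\dots,x_m\in G_{B_1}$, put
\[
\Delta_g(x_1,\dots,x_m)=\prod_{j=1}^m g^{j-1}x_jg^{1-j}.
\]
This element acts on $B_j$ by a copy of $x_j$, and it is the identity outside the chain.

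\begin{Lem}\label{chain}
Let $w=\Delta_g(x_1,\dots,x_m)$ with $x_m\cdots x_1=1$. Then $gw=hgh^{-1}$, where $h=\Delta_g(1,x_1,x_2x_1,\dots,x_{m-1}\cdots x_1)$.
\end{Lem}

\begin{proof}
We check that $gwh=hg$. For $b\in B_1$ and $j<m$, both sides send $g^{j-1}b$ to $g^jx_j\cdots x_1b$. Outside $B_1\cup\dots\cup B_{m-1}$ the map $wh$ is the identity. Moreover $g$ sends this set outside $B_2\cup\dots\cup B_m$, where $h$ is the identity.
\end{proof}

\section{Almost finiteness of groups of interval exchanges}\label{AF}

It costs nothing to work in any dimension $d\ge1$. Let $W$ be a group of signed permutation matrices of size $d$, and let $H=\tG^d\rtimes W$, acting on $\RR^d$ by isometries. We ignore null sets for the Lebesgue measure $\lambda$. A \emph{box} is a product of intervals with endpoints in $\tG$. Let $\cA$ be the Boolean algebra of finite unions of boxes in $Q=[0,1]^d$. Let $\Rec(\Gamma,W)$ be the group of permutations of $Q$ which agree with an element of $H$ on each piece of a finite partition into boxes. It acts faithfully, as a topological full group, on the Stone space of $\cA$. The clopen subsets of that space are the elements of $\cA$.

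For $d=1$ we recover $\IET(\Gamma)$ and $\IET^{\bowtie}(\Gamma)$, with $W=\{1\}$ and $W=\{\pm1\}$. For $\Gamma=\RR/\ZZ$ we recover the groups $\Rec_d$ and $\Rec_d^{\bowtie}$ of \cite{CL}, with $W$ trivial and $W$ the group of diagonal sign matrices.

\begin{Prop}\label{afprop}
The group $\Rec(\Gamma,W)$ acts minimally and is almost finite.
\end{Prop}

\begin{proof}
A piecewise $H$-bijection between disjoint elements of $\cA$ extends to an involution in the group. So it can serve as a transfer map. Also, if $V\in\cA$ is nonempty, every small enough box can be translated to a box in $V$ disjoint from itself. This gives minimality.

We will use the following fact. If $U,V\in\cA$ and $\lambda(U)<\lambda(V)$, then $U$ embeds in $V$ by a piecewise translation with vectors in $\tG^d$. Indeed, in a fine enough grid with mesh in $\tG$, fewer cubes meet $U$ than are contained in $V$.

\smallskip
\emph{Step 1. For every finite set $S$, there are castles which all elements of $S$ follow outside a union of levels $E$ of arbitrarily small measure.}

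This is the usual ball-growing argument. Let $\Sigma\subset H$ be a finite symmetric set containing $1$ and all the isometries used by the elements of $S$. Let $\epsilon>0$. The group generated by $\Sigma$ is virtually abelian, so $|\Sigma^R|<(1+\epsilon)^R$ for some $R$. The fixed points of the nontrivial elements of $\Sigma^{2R}$ lie in finitely many hyperplanes. Hence there are boxes $U_1,\dots,U_m\subset Q$, with union of measure greater than $1-\epsilon$, such that for each $i$ the sets $hU_i$, $h\in\Sigma^R$, are pairwise disjoint.

We build towers in $m$ stages. At stage $i$, let $Y_i$ be the part of $Q$ which is not yet covered. Cut $U_i\cap Y_i$ into pieces $V\in\cA$ such that each $hV$, $h\in\Sigma^R$, is contained in $Y_i$ or disjoint from it. For such a piece put $F_r=\{h\in\Sigma^r:hV\subset Y_i\}$. Since $F_0=\{1\}$ and $|F_R|<(1+\epsilon)^R$, there is $r<R$ with $|F_{r+1}|\le(1+\epsilon)|F_r|$. Create the tower $\{hV:h\in F_r\}$, with transfer maps $h'h^{-1}$. Its \emph{collar} is the union of the sets $hV$ with $h\in F_{r+1}\setm F_r$. The towers created at stage $i$ are disjoint, by the choice of $U_i$. What is left after stage $m$ has measure less than $\epsilon$. If it is nonempty, we make it a tower of height one.

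Let $L$ be the union of this leftover and of all the collars, so that $\lambda(L)\le2\epsilon$. Suppose that $h\in\Sigma$ and that $x$ and $hx$ both lie in $Q\setm L$. We claim that they lie in the same tower and that $h$ is the transfer map between their levels. By symmetry we may assume that $x$ is covered no later than $hx$, say at stage $i$, with $x\in h_0V$ and $h_0\in F_r$. Then $hx\in Y_i$, so $hh_0\in F_{r+1}$. As $hx$ is not in the collar, $hh_0\in F_r$, which proves the claim.

After a refinement, all elements of $S$ therefore follow the castle outside $E=L\cup\bigcup_{g\in S}g^{-1}L$. We have $\lambda(E)\le2(|S|+1)\epsilon$.

\smallskip
\emph{Step 2. Construction of an $(S,2\eta)$-castle, for $0<\eta<1$.}

We may assume that $S$ contains the rotation $\rho$ of the first coordinate by some $\gamma\in\tG$ with $0<\gamma<\eta$. Take a castle as in Step 1 with $\lambda(E)\le\eta^2/4$. Call a tower \emph{good} if $|E|_T\le\eta|T|$. The union $Z$ of the other towers has measure at most $\eta/4$. A good tower has height at least $1/\eta$. Otherwise it would miss $E$, so $\rho$ would permute its levels by transfer maps, whereas every orbit of $\rho$ has more than $1/\eta$ points.

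Select $\lfloor\eta|T|\rfloor\ge\eta|T|/2$ levels in each good tower. Their union has measure at least $\frac\eta2(1-\frac\eta4)>\lambda(Z)$, so $Z$ embeds in it by a piecewise translation $\iota$. Refine the good towers so that $\iota(Z)$ is a union of levels, and discard the other towers. For each level $V\subset\iota(Z)$, add $\iota^{-1}(V)$ to the tower of $V$, using $\iota$ as a transfer map. A tower $T$ gains at most $\eta|T|$ levels, so we obtain an $(S,2\eta)$-castle.
\end{proof}

\section{Two lemmas on finite permutations}\label{finite}

It is classical that an even permutation of $n$ points is a product of two $n$-cycles (see \cite{Ber}). We need a version in which one factor is partly prescribed.

\begin{Lem}\label{extend}
Let $p$ be an even permutation of a finite set $\Omega$, and let $t_0$ be an injection from a proper subset of $\Omega$ into $\Omega$. Define $s_0$ on the image of $t_0$ by $s_0(t_0x)=px$. Suppose that each of $t_0$ and $s_0$ has exactly $e$ fixed points and no other periodic point. Then $t_0$ extends to a permutation $t$ such that $t$ and $pt^{-1}$ are both cycles of length $|\Omega|-e$.
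\end{Lem}

\begin{proof}
Let $r\ge1$ be the number of points outside the domain of $t_0$. The directed graph of $t_0$ on $\Omega$ consists of $e$ loops and $r$ paths, where an isolated point counts as a path. The same holds for $s_0$.

Suppose that $r\ge3$, and pick $x$ outside the domain of $t_0$. There are $r$ points $y$ outside the image of $t_0$. Adding the arrow $x\to y$ to $t_0$ adds the arrow $y\to px$ to $s_0$. One choice of $y$ closes a path of $t_0$, and one choice closes a path of $s_0$. Any other choice preserves the hypotheses and decreases $r$.

So we may assume that $r\le2$. Define $t$ by joining the paths of $t_0$ into one cycle. Then $t$ has $e+1$ orbits. The permutation $pt^{-1}$ extends $s_0$, so it has $e+1$ or $e+2$ orbits. It has the same sign as $t$, so it has $e+1$ orbits.
\end{proof}

Taking $t_0$ empty, we recover the fact that an even permutation is a commutator in the symmetric group. The next lemma cuts a large permutation into blocks of bounded size.

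\begin{Lem}\label{blocks}
Let $\ell\ge200$, and let $\Omega$ be a set with $\ell n+z$ elements, where $0\le z\le n$. Let $p$ be a permutation of $\Omega$ which moves $m$ points, and let $A\subset\Omega$ satisfy
\[
(\ell+2)(|A|+1)\le\min(z,m/\ell).
\]
Then there exist a partition of $\Omega$ into $n$ blocks of size $\ell$ or $\ell+1$, a permutation $p'$ which preserves each block and is even on it, and a set $A'\supset A$ outside which $p'=p$, such that every block is of one of the following kinds:
\begin{enumerate}
\item[(a)] it contains at most $5$ points of $A'$ and at least $\ell-4$ points moved by $p'$;
\item[(b)] it is disjoint from $A'$ and is fixed pointwise by $p'$.
\end{enumerate}
\end{Lem}

\begin{proof}
List the points moved by $p$, one cycle after another, each cycle in its cyclic order. Cut the list into consecutive segments of length $\ell$ and a remainder of length less than $\ell$. Keep the segments which avoid $A$, but if there are more than $n$ of them, keep only $n$. Let $n'$ be the number of kept segments.

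If $n'=n$, we form the blocks by adding the other $z$ points to distinct kept segments. Suppose that $n'<n$. Let $R$ be the set of points outside the kept segments which are in $A$ or are moved by $p$. Then
\[
|R|\le(\ell+1)(|A|+1)\le z
\quad\text{and}\quad
n'\ge m/\ell-1-|A|\ge(\ell+1)(|A|+1)\ge|R|.
\]
Add the points of $R$ to distinct kept segments. The remaining $\ell(n-n')+z-|R|$ points are outside $A$ and are fixed by $p$. Use them to form $n-n'$ new blocks of size $\ell$, and add the last $z-|R|$ of them to distinct blocks which still have size $\ell$. This is possible since $z\le n$.

A kept segment meets each cycle of $p$ in a string of consecutive points, and at most two of these strings are not whole cycles. Close up every string into a cycle. If the resulting permutation of the segment is odd, compose it on the right with a transposition of the segment. This defines $p'$ on the segment. It differs from $p$ at no more than four points of the segment, and it fixes no more than four. Let $p'$ be the identity outside the kept segments, and put $A'=A\cup\{x:p'x\ne px\}$. The blocks which contain a kept segment are of kind (a), and the others are of kind (b).
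\end{proof}

\section{Description of the derived subgroup}\label{derived}

In this section $G$ is an almost finite topological full group acting minimally on an infinite Stone space $X$.

\subsection{Reduction to a thin set}

\begin{Lem}\label{thin}
Let $f\in D(G)$ and $0<\eta\le1$. In all good enough castles we can write $f=pu$, where $p\in D(K)$ and $u$ is a product of two commutators of $G_A$, for some $\eta$-thin union of levels $A$.
\end{Lem}

\begin{proof}
Write $f=[g_1,g_2]\cdots[g_{2r-1},g_{2r}]$ and take a $(\{g_1,\dots,g_{2r}\},\eta')$-castle. By \eqref{ku} we have $g_j=k_ju_j$, with $u_j$ supported on an $\eta'$-thin set $A_j$. Moving all the $k_j^{\pm1}$ to the left gives $f=pu$, with
\[
p=[k_1,k_2]\cdots[k_{2r-1},k_{2r}],\qquad u=\prod_{i=1}^{4r}l_iv_il_i^{-1}.
\]
Here $l_i\in K$, and $(v_i)$ is the sequence $u_1,u_2,u_1^{-1},u_2^{-1},u_3,\dots$. If $v_i=u_j^{\pm1}$, then $l_iv_il_i^{-1}$ depends only on the restriction of $l_i$ to $A_j$. So we may replace $l_i$ by an element of $K$ supported on $A_j\cup l_iA_j$. All the $u_j$ and $l_i$ then lie in $G_B$, for an $8r\eta'$-thin union of levels $B$.

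Now $u$ is the value, on these elements, of a word which depends only on $r$ and has all its exponent sums equal to zero. Hence $u=z_1\cdots z_N$, where the $z_j$ are commutators of $G_B$ and \emph{$N\ge1$ depends only on $r$}.

Assume that $8rN\eta'\le\eta$. There is then $\kappa\in K$ such that $B,\kappa B,\dots,\kappa^{N-1}B$ is a $\kappa$-chain and $\kappa$ is supported on its union $A$. The set $A$ is $\eta$-thin. Following \cite{DV,BIP}, we write
\[
u=\Delta_\kappa(z_1,\dots,z_N)\cdot\Delta_\kappa(z_1^{-1}u,z_2^{-1},\dots,z_N^{-1}).
\]
The first factor is a product of commutators on disjoint sets, so it is a commutator of $G_A$. By Lemma \ref{chain}, the second factor equals $[\kappa^{-1},h]$ for some $h\in G_A$.
\end{proof}

\subsection{Absorbing the thin part}

\begin{Prop}\label{absorb}
Let $\ell\ge200$, and consider a castle with group $K$ whose towers have height $\ell$ or $\ell+1$. Let $p\in D(K)$, let $A$ be a union of levels, and let $u$ be a product of three commutators of $G_A$. Suppose that every tower $T$ is of one of the following kinds:
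\begin{enumerate}
\item[(a)] $|A|_T\le5$ and $p$ moves at least $\ell-4$ levels of $T$;
\item[(b)] $|A|_T=0$ and $p$ fixes every level of $T$.
\end{enumerate}
Then there is $t\in K$, acting on every tower as an $\ell$-cycle, such that $pu\in t^G\cdot t^G$.
\end{Prop}

\begin{proof}
We first construct $t$, in such a way that $s=pt^{-1}$ is also an $\ell$-cycle on every tower. On a tower of kind (b), any $\ell$-cycle will do.

Let $T$ be of kind (a). For each level $a$ of $T$ contained in $A$, we mark six levels $b_1,\dots,b_6$ of $T$, which depend on $a$. If $|T|=\ell+1$, we mark two more levels $v$ and $v'$. We require the marked levels $b$ to be moved by $p$, and the sets $\{b,pb,p^2b\}$ to be pairwise disjoint and to contain no level of $A\cup pA$. There are at most $32$ levels to mark. Each level of $A$ rules out at most four choices, and each level already marked rules out at most five. As $5\cdot4+31\cdot5<\ell-4$, we can mark them one at a time.

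Define a partial injection $t_0$ of $T$ by the paths
\begin{multline*}
a\to b_1\to b_2\to pb_1\to pb_2\to b_3\to b_4\to pb_3\to pb_4\\
\to b_5\to b_6\to pb_5\to pb_6,
\end{multline*}
one for each $a$. If $|T|=\ell+1$, add the arrows $v\to v$ and $v'\to pv'$. The partial injection $s_0$ of Lemma \ref{extend} consists of the arrows
\begin{gather*}
b_{i+1}\to pb_i\to pb_{i+1}\to p^2b_i\quad(i=1,3,5),\\
b_5\to p^2b_4,\qquad b_3\to p^2b_2,\qquad b_1\to pa,
\end{gather*}
together with $v\to pv$ and $pv'\to pv'$ if $|T|=\ell+1$. The levels $pa$ and $pv$ are not in the domain of $s_0$, and $p^2b_j$ is in this domain only if it equals $b_j$. Therefore $s_0$ sends each term of the list
\[
b_6,\ pb_5,\ pb_6,\ b_5,\ b_4,\ pb_3,\ pb_4,\ b_3,\ b_2,\ pb_1,\ pb_2,\ b_1
\]
either to the next term or out of its domain. So each of $t_0$ and $s_0$ has exactly $|T|-\ell$ fixed points and no other periodic point. Lemma \ref{extend} now provides $t$ on $T$.

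We thus have $p=st$, and $s$ is conjugate to $t$ in $K$. Let $B_j$ be the union of the levels $b_j$, over all levels $a$ of $A$. By construction,
\[
A,\ B_1,\ B_2,\ pB_1,\ pB_2,\ B_3,\ B_4,\ pB_3,\ pB_4,\ B_5,\ B_6,\ pB_5,\ pB_6
\]
is a $t$-chain. Write $u=[x_1^{-1},x_2^{-1}][x_3^{-1},x_4^{-1}][x_5^{-1},x_6^{-1}]$ with $x_j\in G_A$, and put
\[
w=\Delta_t(u,\ x_1,x_2,x_1^{-1},x_2^{-1},\ x_3,x_4,x_3^{-1},x_4^{-1},\ x_5,x_6,x_5^{-1},x_6^{-1}).
\]
The product of these thirteen entries, from the last to the first, is $u^{-1}u=1$. By Lemma \ref{chain}, $tw$ is conjugate to $t$. Hence
\[
pw=s\cdot tw\in t^G\cdot t^G .
\]

It remains to see that $pw$ is conjugate to $f=pu$. Put $B=B_1\cup\dots\cup B_6$, and let $\xi\in G_B$ be the element which agrees with $w$ on $B$. On a level $b_j$, the maps $t^2$ and $p$ agree, since both are the transfer map to $pb_j$. So $w$ agrees with $p\xi^{-1}p^{-1}$ on $pB$, and $w=u\,\xi\,(p\xi^{-1}p^{-1})$. As $B$ is disjoint from $A$, the maps $f$ and $p$ agree on $B$. Thus $B,pB$ is an $f$-chain and
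\[
pw=f\,\Delta_f(\xi,\xi^{-1}).
\]
By Lemma \ref{chain} again, this is conjugate to $f$.
\end{proof}

\subsection{The square of a conjugacy class}

\begin{Def}
An \emph{almost full $\ell$-cycle} is an element of the group of a castle which acts as an $\ell$-cycle on every tower, where the castle has all its heights in $\{\ell,\ell+1\}$ and at least one height equal to $\ell+1$.
\end{Def}

\begin{Thm}\label{square}
Let $\ell\ge200$ and let $c\in G$ be an almost full $\ell$-cycle. Then $c^G=c^{D(G)}=(c^G)^{-1}$ and $D(G)=c^G\cdot c^G$.
\end{Thm}

\begin{proof}
Let $\cC_0$ be a castle which defines $c$, with group $K_0$. The set $Z$ of fixed points of $c$ is clopen and nonempty. Since $G_Z$ centralizes $c$, Lemma \ref{frag} gives $c^G=c^{D(G)}$. Also $c$ is conjugate to $c^{-1}$ in $K_0$. Hence $c^G=(c^G)^{-1}$ and $1\in c^G\cdot c^G\subset D(G)$.

Let $f\in D(G)$ be nontrivial, and choose a nonempty clopen set $U$ with $fU\cap U=\varnothing$. Let $F$ consist of one level moved by $c$ from each tower of $\cC_0$. Some element of $K_0$ maps $Z$ into $F$. Take $\delta\in\mathopen]0,1]$ which satisfies Lemma \ref{thick} for both $U$ and $Z$, and put $\eta=\delta/(4\ell(\ell+2))$. By Lemmas \ref{thick}, \ref{nest} and \ref{thin}, there is a castle, with group $K\supset K_0$, such that:
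\begin{itemize}
\item $U$, $Z$ and $F$ are unions of levels;
\item every tower satisfies $|T|\ge1/\eta$, $|U|_T\ge\delta|T|$ and $|Z|_T\ge\delta|T|$;
\item $f=pu$, with $p\in D(K)$ and $u$ a product of two commutators of $G_A$, where $A$ is an $\eta$-thin union of levels.
\end{itemize}

Fix a tower $T$. The element $c\in K$ acts on it with $n=|F|_T$ cycles of length $\ell$ and $z=|Z|_T$ fixed levels. We have $z\le n$ because $K_0\subset K$. Outside $A$ we have $p=f$, so $p$ moves every level contained in $U\setm A$. Hence $p$ moves $m\ge\delta|T|/2$ levels of $T$, and
\[
(\ell+2)(|A|_T+1)\le2\eta(\ell+2)|T|=\frac{\delta|T|}{2\ell}\le\min(z,m/\ell).
\]
So Lemma \ref{blocks} applies to every tower. The resulting blocks, with the same transfer maps, are the towers of a new castle, with group $K'\le K$. The lemma also gives $p'\in D(K')$ and a union of levels $A'\supset A$.

The element $q=p'^{-1}p\in K$ is supported on $A'$ and is even on every old tower. So it is a commutator of $K\cap G_{A'}$. Therefore $f=p'(qu)$, where $qu$ is a product of three commutators of $G_{A'}$. Proposition \ref{absorb}, applied to the new castle, gives $f\in t^G\cdot t^G$, where $t$ is an $\ell$-cycle on every block. On each old tower $t$ has the same cycle type as $c$. Hence $t$ is conjugate to $c$ in $K$.
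\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $\ell>200$ be prime. Free groups are residually finite $\ell$-groups, so $w_j$ takes a nontrivial value in some finite $\ell$-group $P_j$. This group has a central series with factors of order $\ell$. Dividing by the first term of the series which does not contain the value, we may assume that the value has order $\ell$. Then $w_1$ and $w_2$ take values $y_1$ and $y_2$ of order $\ell$ in $P=P_1\times P_2$.

By Lemma \ref{thick}, there is a castle whose heights all exceed $\ell|P|$. Write each height as $m|P|+z$ with $1\le z\le|P|$, so that $m\ge\ell$. Let $P$ act on the tower with $m$ regular orbits and $z$ fixed levels. Since $|P|$ is odd, this embeds $P$ in $D(K)\subset D(G)$. On the tower, each $y_j$ has $m|P|/\ell\ge z$ cycles of length $\ell$ and $z$ fixed levels. Attaching the fixed levels to distinct cycles shows that $y_1$ and $y_2$ are almost full $\ell$-cycles. They are conjugate in $K$.

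By Theorem \ref{square}, $C=y_1^G=y_2^G$ is a conjugacy class of $D(G)$, with $C=C^{-1}$ and $D(G)=C\cdot C$. This proves (1). A product of two elements of $C$ has the form $y\cdot hy^{-1}h^{-1}=[y,h]$ with $y,h\in D(G)$, which proves (2). Every element of $C$ is a value of both $w_1$ and $w_2$ on $D(G)$, which proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{afprop}, the results of this section apply to $G$. Put $b=1-\ell a$, so that $0<b\le a$. The intervals $\interfo{ja}{ja+b}$ with $0\le j\le\ell$ form a tower of height $\ell+1$, with translations as transfer maps. If $b<a$, the intervals $\interfo{ja+b}{(j+1)a}$ with $0\le j<\ell$ form a tower of height $\ell$. This castle shows that $c$ is an almost full $\ell$-cycle, and $c\in D(G)$ because $\ell$ is odd. Theorem \ref{square} gives the assertions about $C$. The assertion about commutators follows as in the previous proof, and the last one follows from Lacourte's theorem.
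\end{proof}

Cornulier and Lacourte \cite{CL} proved that $D(\Rec_d)$ is the kernel of their generalized SAF-homomorphism and that $\Rec_d^{\bowtie}$ is simple. Proposition \ref{afprop} and Theorem \ref{general} therefore give the following.

\begin{Coro}
An element of $\Rec_d$ is a commutator if and only if its generalized SAF-invariant vanishes. Every element of $\Rec_d^{\bowtie}$ is a commutator.
\end{Coro}

\section{Products of involutions}\label{sinv}

\subsection{Three involutions suffice}

\begin{Prop}\label{three}
Let $G$ be as in Section \ref{derived}. If $f\in G$ has infinite order and is a product of involutions, then it is a product of three involutions.
\end{Prop}

\begin{proof}
Write $f=\sigma_1\cdots\sigma_r$ with $\sigma_j^2=1$. Since $f^{r!}\ne1$, some orbit of $f$ has more than $r$ points. So there is a nonempty clopen set $U$ such that $U,fU,\dots,f^rU$ are disjoint. Let $\delta$ be given by Lemma \ref{thick} for $U$, and put $\eta=\delta/(r(r+2))$. Take a $(\{\sigma_1,\dots,\sigma_r\},\eta)$-castle in which $U$ is a union of levels and $|U|_T\ge\delta|T|$ for all $T$.

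The union of the levels on which $\sigma_j$ follows the castle is invariant under $\sigma_j$. Hence $\sigma_j=k_ju_j$, where $k_j\in K$ and $u_j$ is an involution supported on an $\eta$-thin set. Moving the $k_j$ to the left gives $f=pu$. Here $p\in K$, and $u$ is a product of $r$ involutions of $G_A$, for an $r\eta$-thin union of levels $A$.

Each tower $T$ has at least $(\delta-(r+1)r\eta)|T|=r\eta|T|$ levels $V\subset U$ such that $V,pV,\dots,p^rV$ all avoid $A$. Choose $|A|_T$ of them in each tower, and let $B$ be their union. On $B$ we have $p^j=f^j$ for $j\le r$. So $B,pB,\dots,p^rB$ is a $p$-chain, and it is disjoint from $A$. Let $\tau\in K$ be an involution which swaps $A$ and $p^rB$ and is the identity elsewhere. Put $t=p\tau$. Then the same sequence is a $t$-chain.

The element $\tau u\tau$ is supported on $t^rB$, so it equals $t^ryt^{-r}$ for some $y\in G_B$. Since $y$ is conjugate to $u$ by an element mapping $A$ onto $B$, there are involutions $x_1,\dots,x_r\in G_B$ with $yx_r\cdots x_1=1$. The element $x=\Delta_t(x_1,\dots,x_r,1)$ is an involution, and its support is disjoint from that of $\tau$. So $\tau x$ is an involution, and
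\[
f\cdot\tau x=t\,(\tau u\tau)\,x=t\,\Delta_t(x_1,\dots,x_r,y).
\]
By Lemma \ref{chain} this is conjugate to $t$. Like every finite permutation, $t$ is a product of two involutions.
\end{proof}

\begin{Lem}\label{periodic}
An element of finite order of $\IET(\Gamma)$, or of $\IET^{\bowtie}(\Gamma)$, is a product of two involutions of the same group.
\end{Lem}

\begin{proof}
Let $f$ have order $n$, and let $\cP$ be a partition into intervals with endpoints in $\tG$ on which $f$ is isometric. The common refinement of the partitions $f^{-j}\cP$, $0\le j<n$, consists of intervals, and $f$ permutes them isometrically. We can treat each cycle of intervals separately. Let $I$ belong to a cycle of length $m$, and number the isometric embeddings $f^j|_I$ by $j$. If $f^m|_I$ is the identity, then $j$ ranges over $\ZZ/m\ZZ$. Otherwise $f^m|_I$ is the reflection of $I$, and $j$ ranges over $\ZZ/2m\ZZ$. In both cases $j\mapsto-j$ and $j\mapsto1-j$ define involutions of the group, because in the second case they commute with $j\mapsto j+m$. Their product is $f$ on this cycle.
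\end{proof}

\subsection{Two involutions do not suffice}

A product of two involutions is conjugate to its inverse. The following example works even when flips are allowed.

\begin{Prop}\label{nonrev}
If $\Gamma$ is not a torsion group, some $f\in\Ker(\varphi_\Gamma)$ is not conjugate to $f^{-1}$ in $\IET^{\bowtie}$.
\end{Prop}

\begin{proof}
Choose $L,\beta\in\tG$ with $0<L<1/4$ and $\beta/L$ irrational. Let $R$ be the rotation by $3\beta$ of $J=\interfo0L$, seen as a circle. Let $a<b$ be the two points of $J$ congruent to $\beta$ and $2\beta$ modulo $L$, in either order. The points $0$, $a$ and $b$ lie in distinct orbits of $R$.

Let $f_1\in\IET(\Gamma)$ be a map whose support $M$ consists of $J$ and of copies of $\interfo0a$ and $\interfo0b$, whose first return map to $J$ is $R$, and whose return time is
\[
\rho=1+\mathbf 1_{\interfo0a}+\mathbf 1_{\interfo0b}.
\]
It is minimal on $M$. It is the product of $R$ and an element of finite order, so $\varphi(f_1)=\varphi(R)\ne0$. Let $f_2\in\IET(\Gamma)$ be the rotation by $-3\beta$ of an interval of length $L$ disjoint from $M$. Then $f=f_1f_2$ lies in $\Ker(\varphi_\Gamma)$.

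Suppose that $gfg^{-1}=f^{-1}$ with $g\in\IET^{\bowtie}$. The two minimal components of $f$ have different measures. So $g$ preserves $M$, and $gf_1g^{-1}=f_1^{-1}$. The set on which $g$ preserves orientation is invariant under $f$. Hence $g$ either preserves orientation on all of $M$ or reverses it on all of $M$. In the first case $\varphi(f_1)=-\varphi(f_1)$, which is impossible.

For the second case, let $\IET^{\bowtie}$ act on the one-sided points $x^+$ ($0\le x<1$) and $x^-$ ($0<x\le1$). Let $*$ exchange $x^+$ with $x^-$, and $0^+$ with $1^-$. Every element commutes with $*$ outside a finite set. For $e\in\IET$, say that an infinite orbit $(y_n=e^ny_0)_{n\in\ZZ}$ of points of the form $x^+$ has \emph{slip} $k$ if
\[
e^{m+n+k}(y_{-m}^*)=y_n^*\qquad\text{for all large }m,n.
\]
An orbit has at most one slip, and it has the same slip for $e$ and for $e^{-1}$. Suppose that an orbit $(y_n)$ of $f_1$ in $M$ has slip $k$. Since $g$ reverses orientation on $M$, the points $g(y_{-m}^*)$, for large $m$, are of the form $x^+$ and lie on one orbit of $gf_1g^{-1}$. By the displayed equation, this orbit has slip $-k$. So the set of slips of $f_1$ is symmetric about $0$.

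On the other hand, the slip of the $f_1$-orbit of $x^+$, for $x\in J$, is the sum of $\rho(y^-)-\rho(y^+)$ over the $R$-orbit of $x$, where $0^-$ is read as $L^-$. It equals $-2$ for the orbit of $0$, it equals $1$ for the orbits of $a$ and $b$, and it equals $0$ for all the others. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{invol}]
By \cite{Lac}, both groups are generated by involutions. Every involution of $\IET(\Gamma)$ lies in $\Ker(\varphi_\Gamma)$, since the target of $\varphi$ is torsion-free. So the first assertion follows from Propositions \ref{afprop} and \ref{three} and Lemma \ref{periodic}. If $\Gamma$ is a torsion group, every element has finite order, and Lemma \ref{periodic} shows that two involutions suffice. Otherwise Proposition \ref{nonrev} shows that they do not.
\end{proof}

\end{document}
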